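\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title{Intersection Pairings from Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le proved a version of the Kuhn--Munkres theorem for lattices over a discrete valuation ring. He used it to express certain intersection pairings of higher laminations as lengths of minimal networks in the affine building.

We give a short proof of this theorem over any discrete valuation ring. After adding one arbitrary lattice to the data, we write down the optimal lattice by a formula and check it by Cramer's rule. The proof uses no theorem on matchings or matroids, and no induction or iteration.

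Two applications of the formula also prove Le's conjecture on the web with four leaves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our starting point is the assignment problem. Given an $n\times n$ integer matrix $[c_{ij}]$, one looks for a permutation $\sigma$ of least cost $\sum_i c_{i\sigma(i)}$. Integers $p_i,q_j$ with $p_i+q_j\le c_{ij}$ for all $i,j$ form a \emph{potential}, and their sum bounds every cost from below.

\begin{theorem}[Egerv\'ary, Kuhn, Munkres]\label{KM}
Some potential has sum equal to the least cost of a permutation.
\end{theorem}

The usual proof improves a potential step by step. Hall's marriage theorem, or K\"onig's refinement of it, shows that an improvement is possible until the bound is sharp. Hall's theorem has the following counterpart in linear algebra \cite{R}.

\begin{theorem}[Rado]\label{Rado}
Subspaces $W_1,\dots,W_r$ of a vector space have linearly independent representatives $w_i\in W_i$ exactly when any $k$ of them span a space of dimension at least $k$, for every $k$.
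\end{theorem}

The main theorem of Le's paper \cite{Le} is the corresponding counterpart of Theorem~\ref{KM}. The rows of the matrix become lattices $L_1,\dots,L_n$ over a discrete valuation ring with uniformizer $t$. The least cost becomes
\[
A(L_1,\dots,L_n)=\min\{\val\det(u_1,\dots,u_n) : u_i\in L_i\},
\]
and the potential becomes a further lattice $L$. The theorem settled conjectures of Le and O'Dorney \cite{LO} about the affine building. Early and Lam \cite{EL} have recently used Le's results to model points of tropical Grassmannians by graphs.

Le's proof follows the classical one. It starts from any $L$ and attaches to each $L_i$ a subspace of $L/tL$. It then applies a linear K\"onig theorem, deduced in \cite{LO} from Theorem~\ref{Rado}, lifts the resulting obstruction to a better lattice, and repeats. Two more general theories offer other routes to the result. Murota's valuated matroid intersection theorem \cite{Mu} rests on an analysis of negative cycles in an exchange graph. Hirai's duality theorem for degrees of determinants \cite{H} rests on the Fortin--Reutenauer formula for noncommutative rank, and needs a comparison with the ordinary determinant.

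We show that none of these tools is needed. Take any additional lattice $L_0$, and let $a_i$ be the value of $A$ on the list $L_0,\dots,L_n$ with $L_i$ left out. Then
\[
L=t^{a_1}L_1+\dots+t^{a_n}L_n
\]
is optimal. The proof uses only Gauss's lemma and Cramer's rule. In particular, it uses neither of the two theorems above.

The ingredients have precedents. Edmonds \cite{E} treated distinct representatives through linear dependences among vectors with indeterminate entries. For numerical matrices, it is known that optimal dual variables can be read off from assignment problems with one row or column deleted. See Leonard \cite{Leo} and, for tropical Cramer determinants and a related transportation problem, \cite[Corollary 5.4]{RGST} and \cite[Theorem 8.5]{AGG}. Le himself notes that generic vectors attain $A$. What we add is that $n+1$ generic vectors, scaled by their maximal minors, span the optimal lattice.

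The paper is arranged as follows. Section 2 introduces generic vectors, and Section 3 proves the main theorem. The remaining sections are applications. Section 4 derives Le's metric formula in the building, and Section 5 proves \cite[Conjecture 5.2]{Le}.

\section{Generic Vectors}

Let $\cO$ be any discrete valuation ring, with uniformizer $t$ and fraction field $\cK$. A \emph{lattice} is a finitely generated $\cO$-submodule of $\cK^n$ that spans $\cK^n$; it is free of rank $n$. We write $\nu(L)=\val(\det(L))$ for the valuation of the determinant of a basis of $L$. For $w_1,\dots,w_n\in L$ we have
\begin{equation}\label{basis}
\val\det(w_1,\dots,w_n)\ge\nu(L),
\end{equation}
with equality exactly when the $w_i$ form a basis of $L$.

We will want vectors that minimize several determinants at once. The following standard construction provides them, whatever the residue field.

Given a finite list of lattices $L_i$, choose a basis $b_{i1},\dots,b_{in}$ of each. Let $\cK'=\cK(z_{ik})$, where the $z_{ik}$ are independent indeterminates. Define the valuation of a polynomial to be the least valuation of its coefficients. By Gauss's lemma this extends to a discrete valuation on $\cK'$, again with uniformizer $t$. Let $\cO'$ be its valuation ring. For any lattice $L$, write $L'$ for its $\cO'$-span. A basis of $L$ is a basis of $L'$, so $\nu(L')=\nu(L)$. The \emph{generic vectors} of the list are
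\[
v_i=z_{i1}b_{i1}+\dots+z_{in}b_{in}\in L_i'.
\]

\begin{lemma}\label{generic}
Let $\Phi$ be an $r$-linear form with coefficients in $\cK$, and let $i_1,\dots,i_r$ be distinct indices. Then
\[
\val\Phi(v_{i_1},\dots,v_{i_r})
=\min_{L_{i_1}\times\dots\times L_{i_r}}\val\Phi
=\min_{L'_{i_1}\times\dots\times L'_{i_r}}\val\Phi .
\]
\end{lemma}

\begin{proof}
By multilinearity, both minima equal the least valuation of the scalars $\Phi(b_{i_1k_1},\dots,b_{i_rk_r})$. These scalars are the coefficients of the polynomial $\Phi(v_{i_1},\dots,v_{i_r})$.
\end{proof}

\section{Main Theorem}

For lattices $L$ and $M$, put
\[
c(L,M)=\max\{c\in\Z : M\subset t^cL\}.
\]
Every nonzero vector is uniquely of the form $t^\lambda w$ with $w$ a \emph{generator} of $L$, that is, $w\in L\setminus tL$. So $c(L,M)$ is also the least $\lambda$ such that $t^\lambda w\in M$ for some generator $w$, which is the definition in \cite{Le}. A generator attaining this least value is \emph{tight} with respect to $M$.

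Fix lattices $L_1,\dots,L_n$, and vectors $u_i\in L_i$ attaining $A(L_1,\dots,L_n)$. Any lattice $L$ contains the vectors $w_i=t^{-c(L,L_i)}u_i$. As Le observes, \eqref{basis} then gives
\begin{equation}\label{weak}
\nu(L)+\sum_{i=1}^n c(L,L_i)\le A(L_1,\dots,L_n),
\end{equation}
and if equality holds, the $w_i$ form a basis of $L$ consisting of tight generators.

The following is \cite[Theorem 3.1]{Le}, together with a formula for $L$.

\begin{theorem}\label{main}
Some lattice $L$ satisfies
\[
\nu(L)+\sum_{i=1}^n c(L,L_i)=A(L_1,\dots,L_n).
\]
Consequently $L$ has a basis $w_1,\dots,w_n$ with $t^{c(L,L_i)}w_i\in L_i$ for all $i$.

Explicitly, let $L_0$ be any lattice, and put $a_i=A(L_0,\dots,\widehat{L_i},\dots,L_n)$ for $0\le i\le n$. Then one can take $L=t^{a_1}L_1+\dots+t^{a_n}L_n$, and this lattice has
\begin{equation}\label{volume}
\nu(L)=a_0+a_1+\dots+a_n .
\end{equation}
\end{theorem}

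The case $n=2$ suggests why $L_0$ helps. There the lattices up to scale are the vertices of a tree, and every vertex on the path from $L_1$ to $L_2$ is optimal. A third vertex $L_0$ singles out one of them, the center of the tripod. The three lattices determine this center symmetrically, and the proof uses the same symmetry among $L_0,\dots,L_n$.

\begin{proof}
Let $v_0,\dots,v_n$ be generic vectors of $L_0,\dots,L_n$, and put
\[
M_i=t^{a_i}L_i',\qquad g_i=t^{a_i}v_i\in M_i,\qquad s=a_0+\dots+a_n .
\]
Omit any one index $j$, and choose a vector from each of the other $M_i$. By Lemma~\ref{generic}, the determinant of these vectors has valuation at least $a_j+\sum_{i\ne j}a_i=s$. It has valuation exactly $s$ if the vectors chosen are the $g_i$.

\begin{claim}
For $0\le i\le n$, the module $M_i$ lies in the $\cO'$-span of $\{g_j : j\ne i\}$.
\end{claim}

\begin{proof}
The determinant $D$ of the vectors $g_j$, $j\neq i$, has valuation $s$, so it is nonzero. For $x\in M_i$, Cramer's rule gives
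\[
x=\sum_{j\ne i}\frac{D_j}{D}\,g_j ,
\]
where $D_j$ is obtained from $D$ by replacing the column $g_j$ with $x$. Now $D_j$ has one column from each $M_k$ with $k\ne j$. Hence $\val D_j\ge s$, and $D_j/D\in\cO'$.
\end{proof}

The case $i=0$ shows that $g_0$ lies in the $\cO'$-span of $g_1,\dots,g_n$. By the other cases, this span then contains every $M_i$. So $g_1,\dots,g_n$ is a basis of $M_1+\dots+M_n=L'$, and $\nu(L)=s$. This is \eqref{volume}.

For $1\le i\le n$ we have $t^{a_i}L_i\subset L$, so $c(L,L_i)\ge -a_i$. Therefore
\[
\nu(L)+\sum_{i=1}^n c(L,L_i)\ \ge\ s-\sum_{i=1}^n a_i\ =\ a_0\ =\ A(L_1,\dots,L_n).
\]
Thus equality holds in \eqref{weak}, and the vectors $w_i$ defined there are the required basis.
\end{proof}

Note that the indeterminates served only to compute the integer $\nu(L)$. The lattice $L$ and its basis $w_1,\dots,w_n$ are defined over the original ring $\cO$.

\begin{rmk}
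Take $L_0=\cO^n$ and $L_i=\langle t^{c_{i1}}e_1,\dots,t^{c_{in}}e_n\rangle$. Then $a_0$ is the least cost of a permutation, and $L$ has the basis $t^{q_j}e_j$, where $q_j=\min_{i\geq 1}(a_i+c_{ij})$. By \eqref{volume}, the integers $p_i=-a_i$ and $q_j$ form a potential with sum $a_0$. This recovers Theorem~\ref{KM}.
\end{rmk}

\begin{rmk}
The iteration in \cite{Le} also serves as an algorithm for finding $A$. Our formula takes values of $A$ as its input, and we make no claim about computing them.
\end{rmk}

\section{Buildings and Laminations}

We now pass from Theorem~\ref{main} to the metric formula of \cite[Theorems 4.2 and 4.3]{Le}. The deduction is essentially Le's, and the easy inequality is observed in \cite{LO}.

\subsection{Distances in the affine building}

The vertices of the affine building for $PGL_n$ are the classes $[L]$ of lattices up to scale. Let $P$ and $M$ be lattices. By the elementary divisor theorem, $P$ has a basis $e_1,\dots,e_n$ such that the vectors $t^{-\mu_k}e_k$ form a basis of $M$, for unique integers $\mu_1\ge\dots\ge\mu_n$. Put
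\[
\delta_i(P,M)=\mu_1+\dots+\mu_i=\min\{m\in\Z : t^m\ext{i}M\subset\ext{i}P\}.
\]
Since $t^{-c(P,M)}M\subset P$, we have $\delta_i(P,M)\le -i\,c(P,M)$.

The coweight-valued distance from $[P]$ to $[M]$ is $\mu$, translated to have sum zero. Since $\sum_k\mu_k=\nu(P)-\nu(M)$, its pairing with the $i$-th fundamental weight is
\begin{equation}\label{dist}
d_i([P],[M])=\delta_i(P,M)+\frac in\bigl(\nu(M)-\nu(P)\bigr).
\end{equation}

\subsection{The metric formula}

Let $i_1,\dots,i_k$ be nonnegative integers with sum $n$, and let $x_j=[L_j]$ be vertices, $1\le j\le k$. Write $\mathbf A$ for the value of $A$ on the list in which $L_j$ occurs $i_j$ times, and define
\[
f^t_{i_1\dots i_k}(x_1,\dots,x_k)=-\mathbf A+\frac1n\sum_j i_j\,\nu(L_j).
\]
These are the functions that \cite{Le} interprets as intersection pairings of higher laminations. The last term vanishes for $SL_n$ lattices, and in general it makes $f^t$ independent of scaling. (The weights $i_j$ are needed for this. They are missing from the normalization displayed in \cite[Section 4.2]{Le}, but appear in the computation there.)

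\begin{theorem}[Le]\label{metric}
With $p$ ranging over the vertices of the building for $PGL_n$,
\[
f^t_{i_1\dots i_k}(x_1,\dots,x_k)=\min_p\sum_j d_{i_j}(p,x_j).
\]
\end{theorem}

\begin{proof}
By \eqref{dist}, we must show that $-\mathbf A$ is the minimum over $P$ of the middle term in
\[
-\mathbf A\ \le\ \sum_j\delta_{i_j}(P,L_j)-\nu(P)\ \le\ -\sum_j i_j\,c(P,L_j)-\nu(P).
\]
The first inequality holds because, for $U_j\in\ext{i_j}L_j$, the wedge product of the elements $t^{\delta_{i_j}(P,L_j)}U_j$ lies in $\ext{n}P$. The second was noted above. Theorem~\ref{main} supplies a lattice $P$ for which the two outer terms agree.
\end{proof}

\section{Generalizations}

The lattice in Theorem~\ref{main} is a sum of rescaled copies of the $L_i$, and such sums commute with linear maps. This lets us treat a network with two internal vertices by finding one vertex at a time.

\subsection{Determinants of pairings}

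Let $1\le r\le n$. For lattices $N_1,\dots,N_r$ in the dual space of $\cK^n$, and lattices $M_1,\dots,M_r$ in $\cK^n$, put
\[
B(N_\bullet;M_\bullet)=\min\{\val\det[\eta_i(u_j)] : \eta_i\in N_i,\ u_j\in M_j\}.
\]
This is finite, because lattices span. A single lattice in place of a list will stand for $r$ copies of it.

\begin{prop}\label{merge}
There are lattices $N$ and $Q$, and integers $\alpha_j,\beta_i$, such that $t^{\alpha_j}M_j\subset Q$, $t^{\beta_i}N_i\subset N$, and
\[
B(N;Q)=B(N_\bullet;M_\bullet)+\sum_j\alpha_j+\sum_i\beta_i .
\]
\end{prop}

\begin{proof}
Let $\xi_1,\dots,\xi_r$ be generic vectors of $N_1,\dots,N_r$. They are linearly independent, so they define a surjection $\Xi:(\cK')^n\to(\cK')^r$. For any lattices $X_1,\dots,X_r$ in $\cK^n$ we have
\[
B(N_\bullet;X_\bullet)=A(\Xi X_1',\dots,\Xi X_r').
\]
Indeed, by multilinearity and Lemma~\ref{generic}, both sides are the least value of $\val\det[\xi_i(u_j)]$ as each $u_j$ runs over a basis of $X_j$.

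Apply \eqref{volume} over $\cO'$ to the $r$ lattices $\Xi M_j'$. It gives integers $\alpha_j$ such that $Q=\sum_j t^{\alpha_j}M_j$ satisfies
\[
B(N_\bullet;Q)=\nu(\Xi Q')=B(N_\bullet;M_\bullet)+\sum_j\alpha_j .
\]
Now exchange the roles of $\cK^n$ and its dual, and apply the same argument to the lists $Q,\dots,Q$ and $N_1,\dots,N_r$. This gives $N=\sum_i t^{\beta_i}N_i$ with $B(N;Q)=B(N_\bullet;Q)+\sum_i\beta_i$.
\end{proof}

\subsection{The web with four leaves}

Let $1\le a,b,c,d<n$, with $a+b>n$ and $a+b+c+d=2n$. Put $r=c+d=(n-a)+(n-b)$. Let $T,U,V,W$ be elements of the exterior algebra of $\cK^n$ of degrees $a,b,c,d$. Write $T^*$ for the $(n-a)$-form $\det(T\wedge\cdot\,)$, and similarly for $U^*$.

The invariant $F$ of \cite[Section 5.2]{Le} is obtained by contracting $U$ with $T^*$ and wedging the result with $V$ and $W$. For a covector $\eta$ we have $\iota_\eta Y\wedge Z=\pm Y\wedge\iota_\eta Z$ whenever $\deg Y+\deg Z=n+1$. So the contraction can be moved onto $V\wedge W$, which gives
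\[
F(T,U,V,W)=\pm\langle T^*\wedge U^*,\,V\wedge W\rangle .
\]
For vertices $x_j=[L_j]$, its tropicalization is
\[
F^t(x_1,x_2,x_3,x_4)=-\min\val F+\frac{a\nu(L_1)+b\nu(L_2)+c\nu(L_3)+d\nu(L_4)}{n},
\]
with the minimum taken over $\ext{a}L_1\times\ext{b}L_2\times\ext{c}L_3\times\ext{d}L_4$. As before, the last term vanishes for $SL_n$ lattices. The next statement is \cite[Conjecture 5.2]{Le}; we know of no earlier proof.

\begin{theorem}
As $p$ and $q$ range over the vertices of the building for $PGL_n$, the least value of
\begin{equation}\label{network}
d_a(p,x_1)+d_b(p,x_2)+d_{a+b-n}(q,p)+d_c(q,x_3)+d_d(q,x_4)
\end{equation}
is $F^t(x_1,x_2,x_3,x_4)$.
\end{theorem}

\begin{proof}
Write $L^\vee$ for the lattice dual to $L$. Let $N_\bullet$ consist of $n-a$ copies of $L_1^\vee$ and $n-b$ copies of $L_2^\vee$. Let $M_\bullet$ consist of $c$ copies of $L_3$ and $d$ copies of $L_4$. Put $\mathbf B=B(N_\bullet;M_\bullet)$. The map $T\mapsto T^*$ carries $\ext{a}L_1$ onto $t^{\nu(L_1)}\ext{n-a}L_1^\vee$, and likewise for $L_2$. Hence $F^t=-\mathbf B+\kappa$, where
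\[
\kappa=\frac{(a-n)\nu(L_1)+(b-n)\nu(L_2)+c\nu(L_3)+d\nu(L_4)}{n}.
\]

Let $p=[P]$ and $q=[Q]$. Dualizing two lattices, or interchanging them, replaces $\mu$ by $(-\mu_n,\dots,-\mu_1)$. It follows that $d_{a+b-n}(q,p)=d_r(p,q)$, and that
\[
d_a(p,x_1)=\delta_{n-a}(P^\vee,L_1^\vee)+\frac{n-a}{n}\bigl(\nu(P)-\nu(L_1)\bigr),
\]
with a similar formula for $d_b(p,x_2)$. Substitute these and \eqref{dist} into \eqref{network}. The terms in $\nu(P)$ and $\nu(Q)$ cancel, leaving $\Delta+\kappa$, where
\[
\Delta=\delta_{n-a}(P^\vee,L_1^\vee)+\delta_{n-b}(P^\vee,L_2^\vee)+\delta_r(P,Q)+\delta_c(Q,L_3)+\delta_d(Q,L_4).
\]
It remains to show that the minimum of $\Delta$ is $-\mathbf B$.

Let $\eta_i\in N_i$ and $u_j\in M_j$. The power of $t$ given by the first two terms of $\Delta$ moves $\eta_1\wedge\dots\wedge\eta_r$ into $\ext{r}P^\vee$. The power given by the last three moves $u_1\wedge\dots\wedge u_r$ into $\ext{r}P$. These two lattices are dual, so $t^\Delta\det[\eta_i(u_j)]\in\cO$. Thus $\Delta\ge-\mathbf B$ for all $P$ and $Q$.

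Conversely, take $N$ and $Q$ from Proposition~\ref{merge}, and let $P=N^\vee$. By the inclusions in that proposition, the first two terms of $\Delta$ add up to at most $\sum_i\beta_i$, and the last two to at most $\sum_j\alpha_j$. The middle term is $-B(N;Q)$, again because $\ext{r}N$ and $\ext{r}P$ are dual. Therefore
\[
\Delta\le\sum_i\beta_i-B(N;Q)+\sum_j\alpha_j=-\mathbf B. \qedhere
\]
\end{proof}

\end{document}
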